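\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\latt}[1]{\langle #1\rangle}

\begin{document}

\title{Weyl invariant Jacobi forms: an approach by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wirthm\"uller's theorem says that the Weyl invariant weak Jacobi forms of an irreducible root system other than $E_8$ form a polynomial algebra over the ring of modular forms, and it gives the weights and indices of the generators. We give a short elementary proof which needs no explicit Jacobi forms. A count of zeros on a line shows that the lowest Taylor term of a theta function of index $m$ has degree at most $2m$ along a short root. This reduces the whole theorem, including the existence of the generators, to an inequality for invariant polynomials, which we verify by hand.
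\end{abstract}

\maketitle

\section{Introduction}

In \cite{Wir92}, K. Wirthm\"uller attached to each irreducible root system $R$ of rank $l$ a bigraded algebra of Weyl invariant weak Jacobi forms. For $R\neq E_8$ he showed, by a long algebro-geometric argument, that it is a polynomial algebra in $l+1$ variables over the ring $M_*$ of modular forms on $\SL_2(\ZZ)$. The case $A_1$ is due to M. Eichler and D. Zagier \cite{EZ85}, and H. Wang \cite{Wan18} proved that the statement fails for $E_8$. A related geometric approach through principal bundles was outlined in \cite{FMW98}.

Explicit generators were found one type at a time in \cite{Sat93, Ber00, Sak19, AG19, Adl20}. Wang \cite{Wan21} then gave an automorphic proof of the theorem. He compared a Jacobian with a theta block and deduced that any $l+1$ algebraically independent forms of the expected weights and indices generate the algebra. The existence of such forms is an input to that proof. It is taken from the papers just cited, and for $E_6$ and $E_7$ it rests on the extensive computations of K. Sakai \cite{Sak19}.

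In this paper we obtain existence, independence and generation from a single argument. Fix the index $m$ and a value of $q=e^{2\pi i\tau}$, allowing $q=0$. On a line in the direction of a short root, a theta function vanishes identically or has at most $2m$ zeros modulo periods. Its lowest Taylor term therefore has degree at most $2m$ in that direction. It follows that an invariant theta function is determined by a certain finite set of Taylor coefficients. For $R\neq E_8$ the size of this set equals the dimension of the space of invariant theta functions, so these coefficients can be prescribed at will. The generators are the forms for which one coefficient is $1$ and the others are $0$.

Apart from one-variable complex analysis and the transformation law of the Eisenstein series $E_2$, we use only textbook facts on root systems \cite{Bou}. We need no Jacobian of Jacobi forms, no theta blocks, and no earlier structure theorem for invariant theta functions. The proof is not free of cases: one lemma on invariant polynomials is checked type by type. The largest computation in it is the row reduction of a $6\times 6$ matrix, whose input and output are both displayed.

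Several ingredients have precedents. Our model is the isomorphism given by Taylor coefficients in \cite[Theorem 9.2]{EZ85}, and correcting such coefficients by $E_2$ is a classical device. Invariant theta functions are counted by points of an alcove as in E. Looijenga's work \cite{Loo76}; see also \cite[Remark 4.4]{Wan18}. The passage in the direction opposite to ours, from Wirthm\"uller's theorem to the lowest Taylor terms of the generators, is used in \cite{NM26}. The degree of invariant polynomials along a root has been studied for other purposes. Z.-W. Li \cite{Li26} determined the resulting filtration outside the types $E_6$, $E_7$, $E_8$, so outside those types our polynomial inequality is essentially contained in his work. Closely related systems of invariants occur in the work of D. Panyushev, A. Premet and O. Yakimova \cite{PPY07} on minimal nilpotent elements, where $E_8$ is again the exception. We do not use the results of these papers.

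The paper is arranged as follows. In \S\ref{sec:Taylor} we prove the bound on lowest Taylor terms and deduce a criterion for freeness. Wirthm\"uller's theorem is stated in \S\ref{sec:Wir} and proved in \S\ref{sec:proof}.

\section{The Taylor expansion of Jacobi forms}\label{sec:Taylor}

Throughout this section $L$ is an even positive definite lattice of rank $l$, with bilinear form $\latt{\cdot,\cdot}$ and dual $L^*$, and $G$ is a subgroup of $\Orth(L)$. We write $V=L\otimes\CC$, $e(t)=e^{2\pi i t}$ and $q=e(\tau)$. For a function $\varphi$ on $\HH\times V$ and $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$, put
$$
(\varphi|_{k,m}\gamma)(\tau,z)=(c\tau+d)^{-k}\exp\Big(-\pi i m\frac{c\latt{z,z}}{c\tau+d}\Big)\,\varphi\Big(\gamma\tau,\frac{z}{c\tau+d}\Big).
$$

\begin{definition}
A \emph{$G$-invariant weak Jacobi form} of weight $k\in\ZZ$ and index $m\in\ZZ_{\geq0}$ is a holomorphic function $\varphi$ on $\HH\times V$ which is $G$-invariant in $z$, is fixed by $|_{k,m}\gamma$ for all $\gamma\in\SL_2(\ZZ)$, and satisfies
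\begin{gather}
\varphi(\tau,z+x\tau+y)=\exp\big(-\pi i m(\latt{x,x}\tau+2\latt{x,z})\big)\,\varphi(\tau,z),\qquad x,y\in L,\label{eq:ell}\\
\varphi(\tau,z)=\sum_{n\geq0}\sum_{\ell\in L^*}c(n,\ell)\,q^n e(\latt{\ell,z}).\label{eq:weak}
\end{gather}
These forms make up a space $J^{\w,G}_{k,L,m}$. The direct sum over all $k$ and $m$ is the algebra $J^{\w,G}_{*,L,*}$, whose part of index $0$ is $M_*=\bigoplus_k M_k$.
\end{definition}

Since $L$ is even, the operators $|_{k,m}\gamma$ preserve condition \eqref{eq:ell}, as one checks on the two standard generators of $\SL_2(\ZZ)$.

We recall the theta decomposition, normalized so that it makes sense at $q=0$. Let $m\geq1$. Regard each $G$-orbit $O$ in $L^*/mL$ as a subset of $L^*$, choose a shortest vector $\ell_O$ in it, and set
$$
\Theta_O(q,z)=\sum_{\ell\in O}q^{(\latt{\ell,\ell}-\latt{\ell_O,\ell_O})/2m}\,e(\latt{\ell,z}).
$$
The exponents of $q$ are non-negative integers, so $\Theta_O$ is holomorphic for $|q|<1$ and $z\in V$. For fixed $q$ with $|q|<1$, let $T_m(q)$ be the span of the functions $\Theta_O(q,\cdot)$. They form a basis of it, because their Fourier supports are disjoint and $e(\latt{\ell_O,z})$ has coefficient $1$ in $\Theta_O$.

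For fixed $\tau$, condition \eqref{eq:ell} says that $\varphi=\sum_{\ell\in L^*} b(\ell)\,e\big(\tau\latt{\ell,\ell}/2m+\latt{\ell,z}\big)$, where $b(\ell)$ depends only on $\ell$ modulo $mL$. The $G$-invariant holomorphic solutions of \eqref{eq:ell} are therefore the sums
\begin{equation}\label{eq:theta}
\varphi=\sum_O h_O(\tau)\,\Theta_O
\end{equation}
with $h_O$ holomorphic on $\HH$. Here $h_O$ is the coefficient of $e(\latt{\ell_O,z})$ in $\varphi$. Thus \eqref{eq:weak} holds if and only if every $h_O$ is a holomorphic function of $q$ on the whole disc $|q|<1$.

The \emph{initial form} $\ini(f)$ of a non-zero power series $f$ is its non-zero homogeneous component of lowest degree, and $\ord f$ is that degree. For a polynomial $p$ on $V$ and $r\in V$, let $\deg_r p$ be the degree of $p(z+sr)$ in the variable $s$. The proof of the theorem turns on the following bound.

\begin{proposition}\label{prop:zeros}
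Let $r\in L$ with $\latt{r,r}=2$, let $|q|<1$, and let $0\neq f\in T_m(q)$. Then the initial form of $f$ at $z=0$ satisfies $\deg_r\ini(f)\leq 2m$.
\end{proposition}

\begin{proof}
For $z\in V$ consider the function $g_z(s)=f(z+sr)$, which has period $1$. Suppose that it is not identically zero. We count its zeros with multiplicity.

If $q=e(\tau)$, then \eqref{eq:ell} gives $g_z(s+\tau)=e\big(-m(\tau+\latt{r,z}+2s)\big)g_z(s)$. By the argument principle $g_z$ has $2m$ zeros modulo $\ZZ\tau+\ZZ$. If $q=0$, then every frequency $\ell$ of $f$ is shortest in $\ell+mL$. Comparing $\ell$ with $\ell\pm mr$ gives $|\latt{\ell,r}|\leq m$. So $g_z$ is a Laurent polynomial in $e(s)$ with exponents in $[-m,m]$, and it has at most $2m$ zeros modulo $\ZZ$. In both cases there is a $\delta>0$, independent of $z$, such that $g_z$ has at most $2m$ zeros in $|s|<\delta$.

Now let $p=\ini(f)$, and choose $z$ such that $p(z+sr)$ is a non-zero polynomial in $s$ of degree $\deg_r p$. Its roots lie in some disc $|s|<\rho$. As $\varepsilon\to0^+$,
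$$
\varepsilon^{-\deg p}\,g_{\varepsilon z}(\varepsilon s)\longrightarrow p(z+sr)
$$
locally uniformly in $s$. By Hurwitz's theorem, for small $\varepsilon$ the function $g_{\varepsilon z}$ is not identically zero and has $\deg_r p$ zeros in the disc of radius $\varepsilon\rho<\delta$. Hence $\deg_r p\leq2m$.
\end{proof}

Suppose now that $\CC[V]^G=\CC[p_1,\dots,p_l]$, where the $p_j$ are algebraically independent and homogeneous of degrees $k_j$. We call such $p_j$ \emph{basic invariants}. Let $m_1,\dots,m_l$ be positive integers. For $a\in\ZZ_{\geq0}^l$ put
$$
p^a=\prod_j p_j^{a_j},\qquad k(a)=\sum_j a_jk_j,\qquad |a|=\sum_j a_jm_j,
$$
and let $I_m=\{a\in\ZZ_{\geq0}^l:|a|\leq m\}$. Write $a\prec b$ if $k(a)<k(b)$, or if $k(a)=k(b)$ and $a_j>b_j$ for the largest $j$ with $a_j\neq b_j$. This is a well-ordering compatible with addition. A non-zero $G$-invariant power series $f$ has a unique expansion in the monomials $p^a$, and we let $v(f)$ be the first exponent that occurs in it. Clearly $v(f)=v(\ini(f))$.

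\begin{proposition}\label{prop:criterion}
Let $r\in L$ with $\latt{r,r}=2$. Assume that
\begin{enumerate}
\item[(a)] for every $m\geq1$, the group $G$ has exactly $\#I_m$ orbits in $L^*/mL$;
\item[(b)] every non-zero homogeneous $p\in\CC[V]^G$ satisfies $\deg_r p\geq2|v(p)|$.
\end{enumerate}
Then $J^{\w,G}_{*,L,*}$ is a polynomial algebra over $M_*$ in forms $\phi_0,\dots,\phi_l$, where $\phi_j$ has weight $-k_j$ and index $m_j$, and $(k_0,m_0)=(0,1)$.
\end{proposition}

\begin{proof}
Let $m\geq1$ and $E_2=1-24\sum_{n\geq1}nq^n/(1-q^n)$. For $f\in T_m(q)$ define numbers $\xi_a(f)$ by
$$
f^*:=\exp\Big(\frac{\pi^2m}{6}E_2\,\latt{z,z}\Big)f=\sum_a\xi_a(f)\,p^a.
$$
For $\varphi$ as in \eqref{eq:theta} this defines holomorphic functions $\xi_a(\varphi)$ of $\tau$. The transformation law $E_2(\gamma\tau)=(c\tau+d)^2E_2(\tau)+\frac{6c}{\pi i}(c\tau+d)$ gives $(\varphi|_{k,m}\gamma)^*(\tau,z)=(c\tau+d)^{-k}\varphi^*\big(\gamma\tau,\frac{z}{c\tau+d}\big)$. In other words,
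\begin{equation}\label{eq:mod}
\xi_a(\varphi|_{k,m}\gamma)(\tau)=(c\tau+d)^{-k-k(a)}\,\xi_a(\varphi)(\gamma\tau).
\end{equation}

\smallskip\noindent
\emph{Step 1: fixed $q$.} Let $|q|<1$ and $0\neq f\in T_m(q)$. Since $\ini(f^*)=\ini(f)$, Proposition \ref{prop:zeros} and (b) give
\begin{equation}\label{eq:first}
v(f^*)\in I_m.
\end{equation}
So the linear map $T_m(q)\to\CC^{I_m}$, $f\mapsto(\xi_a(f))_{a\in I_m}$, is injective. By (a) it is bijective.

\smallskip\noindent
\emph{Step 2: varying $q$.} By \eqref{eq:weak} and \eqref{eq:mod} we have a map
\begin{equation}\label{eq:iso}
J^{\w,G}_{k,L,m}\longrightarrow\bigoplus_{a\in I_m}M_{k+k(a)},\qquad \varphi\longmapsto(\xi_a(\varphi))_{a\in I_m},
\end{equation}
which is injective by Step 1. We claim that it is surjective. The square matrix $(\xi_a(\Theta_O))_{a,O}$ is holomorphic on $|q|<1$ and is invertible at every point, so its inverse is holomorphic too. Given $g_a\in M_{k+k(a)}$ for $a\in I_m$, we can therefore find $h_O$, holomorphic on $|q|<1$, such that $\varphi=\sum h_O\Theta_O$ has $\xi_a(\varphi)=g_a$. This $\varphi$ is $G$-invariant and satisfies \eqref{eq:ell} and \eqref{eq:weak}. The function $\varphi|_{k,m}\gamma$ is again $G$-invariant and satisfies \eqref{eq:ell}, and by \eqref{eq:mod} it has the same coefficients $g_a$. By Step 1 it equals $\varphi$, which proves the claim.

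\smallskip\noindent
\emph{Step 3: the generators.} Put $p_0=1$. By Step 2, for $0\leq j\leq l$ there is a form $\phi_j$ of weight $-k_j$ and index $m_j$ such that $p_j$ has coefficient $1$ in $\phi_j^*$ and every other $p^a$ with $a\in I_{m_j}$ has coefficient $0$. By \eqref{eq:first}, $p_j$ is the first monomial of $\phi_j^*$ for every $q$. The monomials of index $m$ in the $\phi_j$ are
$$
\Phi_a=\phi_0^{m-|a|}\phi_1^{a_1}\cdots\phi_l^{a_l},\qquad a\in I_m.
$$
Since $\varphi\mapsto\varphi^*$ is multiplicative, $\Phi_a^*$ is $p^a$ plus later terms. Hence $(\xi_b(\Phi_a))_{a,b\in I_m}$ is a unitriangular matrix over $M_*$. By \eqref{eq:iso}, the $\Phi_a$ form an $M_*$-basis of $J^{\w,G}_{*,L,m}$. As this holds for every $m$, the proposition follows.
\end{proof}

\section{Weyl invariant Jacobi forms}\label{sec:Wir}

Let $R$ be an irreducible reduced root system of rank $l$ with Weyl group $W$. Let $L_R$ be its root lattice, with the form scaled so that $\latt{r,r}=2$ for short roots $r$. If all roots have the same length we call them short. This is the even lattice used in \cite{Wan21}. The highest short root of $R$ is the coroot of the highest root of the dual system $R^\vee$.

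Table \ref{tab} lists pairs $(k_j,m_j)$ for $1\leq j\leq l$, numbered in the order shown. By the tables in \cite{Bou}, the $k_j$ are the degrees of the basic invariants of $W$, that is, the exponents plus one. By the same tables, the $m_j$ are the coefficients of the highest short root with respect to the simple roots, suitably numbered.

\begin{table}[ht]
\caption{The pairs $(k_j,m_j)$}\label{tab}
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{c|c|l}
R&L_R&(k_1,m_1),\dots,(k_l,m_l)\\ \hline
A_l\ (l\geq1)&A_l&(j+1,1)\text{ for }1\leq j\leq l\\
B_l\ (l\geq2)&lA_1&(2j,1)\text{ for }1\leq j\leq l\\
C_l\ (l\geq3)&D_l&(2,1),\ (4,1),\ (2j,2)\text{ for }3\leq j\leq l\\
D_l\ (l\geq4)&D_l&(2,1),\ (4,1),\ (2j,2)\text{ for }3\leq j\leq l-1,\ (l,1)\\
G_2&A_2&(2,1),\ (6,2)\\
F_4&D_4&(2,1),\ (6,2),\ (8,2),\ (12,3)\\
E_6&E_6&(2,1),\ (6,2),\ (5,1),\ (8,2),\ (9,2),\ (12,3)\\
E_7&E_7&(2,1),\ (6,2),\ (8,2),\ (10,2),\ (12,3),\ (14,3),\ (18,4)
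\end{array}
\]
\end{table}

\begin{theorem}[Wirthm\"uller {\cite[Theorem 3.6]{Wir92}}]\label{th:Wir}
Let $R\neq E_8$. Then $J^{\w,W}_{*,L_R,*}$ is a polynomial algebra over $M_*$ in $l+1$ forms $\phi_0,\dots,\phi_l$. The form $\phi_0$ has weight $0$ and index $1$. For $1\leq j\leq l$, the form $\phi_j$ has weight $-k_j$ and index $m_j$, with $(k_j,m_j)$ as in Table \ref{tab}.
\end{theorem}

\section{The proof of Wirthm\"uller's theorem}\label{sec:proof}

We verify the hypotheses of Proposition \ref{prop:criterion} for $L=L_R$, $G=W$ and a short root $r$. The short roots are all conjugate under $W$, so we may take whichever is convenient.

Write $z=sr+x$ with $x\in r^\perp$. Then $\deg_r$ is the degree in $s$. We always take $p_1=\frac12\latt{z,z}=s^2+\frac12\latt{x,x}$. Restricting a polynomial $p$ to the quadric $p_1=1$ near the point $r$ gives a power series on $r^\perp$,
$$
\bar p(x)=p\Big(\sqrt{1-\tfrac12\latt{x,x}}\;r+x\Big).
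$$
The map $p\mapsto\bar p$ is a ring homomorphism with $\bar p_1=1$. If $p\neq0$ is homogeneous, then $\ini(\bar p)$ is the leading coefficient of $p$ as a polynomial in $s$. In particular
\begin{equation}\label{eq:ord}
\deg_r p=\deg p-\ord\bar p.
\end{equation}
Put $n_j=k_j-2m_j$, so that $n_1=0$.

\begin{lemma}\label{lem:inv}
Let $R\neq E_8$. One can extend $p_1$ to basic invariants $p_1,\dots,p_l$ of degrees $k_1,\dots,k_l$ and find power series
$$
y_j\in\bar p_j+\CC[\bar p_2,\dots,\bar p_{j-1}],\qquad 2\leq j\leq l,
$$
such that $\ord y_j=n_j$ and the initial forms $\ini(y_j)$ are algebraically independent.
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{th:Wir}]
(a) Let $\alpha_1,\dots,\alpha_l$ be the simple roots and $\beta=\sum m_j\alpha_j$ the highest short root. Since $\latt{\beta,\beta}=2$, it is also the highest root of $R^\vee$. Every orbit of the affine Weyl group $W\ltimes mL$ in $L\otimes\RR$ meets the closed alcove
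$$
\{\ell:\ \latt{\ell,\alpha_j}\geq0\text{ for all }j,\ \latt{\ell,\beta}\leq m\}
$$
in exactly one point \cite[Ch.~V, \S3 and Ch.~VI, \S2]{Bou}. The coordinates $a_j=\latt{\ell,\alpha_j}$ identify the points of $L^*$ in this alcove with $I_m$.

(b) Take the $p_j$ and $y_j$ of Lemma \ref{lem:inv}. Let $p\neq0$ be a homogeneous invariant and $a=v(p)$. By homogeneity, distinct monomials of $p$ remain distinct when we set $p_1=1$. So $\bar p$ is a polynomial in $\bar p_2,\dots,\bar p_l$ whose lexicographically largest exponent, comparing the last entries first, is $(a_2,\dots,a_l)$. The triangular substitution $\bar p_j\in y_j+\CC[y_2,\dots,y_{j-1}]$ preserves the largest exponent. Hence $y_2^{a_2}\cdots y_l^{a_l}$ occurs when $\bar p$ is written as a polynomial in the $y_j$. Since the $\ini(y_j)$ are algebraically independent, the order of such a polynomial is the least order of its monomials. Thus $\ord\bar p\leq\sum a_jn_j$, and \eqref{eq:ord} gives
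$$
\deg_r p\geq\sum_{j=1}^l a_j(k_j-n_j)=2|a|.
$$
Proposition \ref{prop:criterion} now yields the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inv} for $A_l$, $B_l$, $C_l$, $D_l$ and $G_2$]
Here we take $y_j=\bar p_j$. We need basic invariants such that $p_2,\dots,p_l$ have degrees $2m_j$ in $s$ and algebraically independent leading coefficients. We use the standard coordinates $z_i$ and the elementary symmetric polynomials $\sigma_j$.

\smallskip\noindent
\emph{Types $A_l$ and $G_2$.} We have $z_1+\dots+z_{l+1}=0$ and $z_1=u+s$, $z_2=u-s$, where $u=-\frac12(z_3+\dots+z_{l+1})$. The functions $z_3,\dots,z_{l+1}$ are coordinates on $r^\perp$. For $A_l$ and $j\geq2$ take $p_j=\sigma_{j+1}(z_1,\dots,z_{l+1})$, with leading term $-s^2\sigma_{j-1}(z_3,\dots,z_{l+1})$. For $G_2$ take $p_2=(z_1z_2z_3)^2$, with leading term $s^4z_3^2$.

\smallskip\noindent
\emph{Type $B_l$.} We have $s=z_1$. Take $p_j=\sigma_j(z_1^2,\dots,z_l^2)$, with leading term $s^2\sigma_{j-1}(z_2^2,\dots,z_l^2)$.

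\smallskip\noindent
\emph{Types $C_l$ and $D_l$.} We have $z_1=u+s$, $z_2=u-s$, with coordinates $u,z_3,\dots,z_l$ on $r^\perp$. Putting $\sigma_j'=\sigma_j(z_3^2,\dots,z_l^2)$, we get
$$
S_j:=\sigma_j(z_1^2,\dots,z_l^2)=(s^2-u^2)^2\sigma'_{j-2}+2(s^2+u^2)\sigma'_{j-1}+\sigma'_j.
$$
For $C_l$ take $p_2=S_2-p_1^2$, with leading term $s^2(\sigma_1'-4u^2)$, and for $j\geq3$ take $p_j=S_j$, with leading term $s^4\sigma'_{j-2}$. For $D_l$ replace $p_l$ by $z_1\cdots z_l$, with leading term $-s^2z_3\cdots z_l$.

\smallskip
In each case the leading coefficients are algebraically independent, because the elementary symmetric polynomials are.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inv} for $F_4$, $E_6$ and $E_7$]
In these types $0<n_2\leq\dots\leq n_l$. We shall choose homogeneous invariants $p_j$ of degrees $k_j$ whose restrictions $\bar p_j$ lie in a ring $\mathcal B=\CC[[t_2,\dots,t_l]]$, where the $t_j$ are algebraically independent homogeneous polynomials on $r^\perp$ of degrees $n_j$. Let $\mm$ be the maximal ideal of $\mathcal B$, write $\equiv$ for congruence modulo $\mm^2$, and define a matrix $N$ by
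$$
\bar p_i\equiv\bar p_i(0)+\sum_{j=2}^lN_{ij}t_j,\qquad 2\leq i\leq l.
$$
We claim that \emph{the lemma holds if all leading principal minors of $N$ are non-zero}.

Indeed, since $\det N\neq0$, the series $\bar p_2,\dots,\bar p_l$ are algebraically independent. So are $p_1,\dots,p_l$, since a homogeneous relation would remain non-trivial on setting $p_1=1$. They have the right degrees, so a comparison of Hilbert series shows that they are basic invariants.

Next fix $j\geq2$, and let $h<j$ be the largest index with $n_h<n_j$. Consider the quotient of $\mathcal B$ by the ideal of series of order at least $n_j$ in $x$. Its maximal ideal is nilpotent and is generated by $t_2,\dots,t_h$, while the other $t_i$ map to zero. The minor of $N$ on the indices $2,\dots,h$ is non-zero, so $\bar p_2,\dots,\bar p_h$ generate this quotient as an algebra. Hence some $y_j\in\bar p_j+\CC[\bar p_2,\dots,\bar p_h]$ has order at least $n_j$.

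The linear terms of the $y_j$ in the $t_i$ form an invertible matrix, as it arises from $N$ by unitriangular row operations. This matrix is block triangular, because $t_i$ does not occur as a term of $y_j$ when $n_i<n_j$. Its diagonal blocks are therefore invertible. So the components of degree $n_j$ of the $y_j$ form a basis of $\mm/\mm^2$. In particular they are non-zero and algebraically independent, which proves the claim.

For the $p_j$ we make the classical choice of power sums over a $W$-orbit (cf.\ \cite{Meh88}). In $E_6$ and $E_7$ the roots orthogonal to $r$ form systems of types $A_5$ and $D_6$. Let $x_1,\dots,x_6$ be their standard coordinates, with $\sum x_i=0$ for $A_5$, and put $\pi_k=\sum x_i^k$. Then $\pi_0=6$ and $\pi_2=\latt{x,x}$. The minuscule orbits of $27$ and $56$ weights consist of the linear forms
\begin{align*}
E_6:&\quad \pm s+x_i,\qquad -x_i-x_j\quad(i<j),\\
E_7:&\quad \pm s\pm x_i,\qquad \tfrac12(\pm x_1\pm\dots\pm x_6)\quad\text{(an even number of minus signs)}.
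\end{align*}
Let $P_d$ be the sum of their $d$-th powers, divided by $2$ for $E_6$ and by $4$ for $E_7$. For $E_7$ we only consider even $d$. Put $p_j=P_{k_j}$ for $j\geq2$. In both cases
\begin{equation}\label{eq:P}
P_d=\sum_{\substack{0\leq k\leq d\\ d-k\text{ even}}}\binom dk s^{d-k}\pi_k+Q_d(x),
\end{equation}
where $Q_d$ is the contribution of the forms not involving $s$. The $t_j$ will be basic invariants of $W(A_5)$ or $W(D_6)$, so that $\bar P_d\in\mathcal B$, and $\pi_k\equiv Q_k\equiv0$ for $k>n_l$. On the quadric we have $s^2=1-\pi_2/2$, and hence
$$
s^d\pi_0\equiv6-\tfrac{3d}{2}\pi_2,\qquad s^{d-k}\pi_k\equiv\pi_k\quad(k>0).
$$
Thus the entries of $N$ are the binomial coefficients in \eqref{eq:P}, with two corrections. For even $d$ the coefficient of $\pi_2$ is $\binom d2-\frac{3d}2$, and for $d\leq n_l$ there is a contribution from $Q_d$.

\smallskip\noindent
\emph{Type $E_6$.} Take $t_j=\pi_j$ for $2\leq j\leq6$. We have
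$$
Q_d=\frac{(-1)^d}{4}\Big(\sum_{k=0}^d\binom dk\pi_k\pi_{d-k}-2^d\pi_d\Big),
$$
so $Q_5\equiv5\pi_5$ and $Q_6\equiv-13\pi_6$. The matrix $N$ splits by parity into the two blocks
$$
\begin{array}{c|rrr}
&\pi_2&\pi_4&\pi_6\\ \hline
P_6&6&15&-12\\
P_8&16&70&28\\
P_{12}&48&495&924
\end{array}
\qquad\qquad
\begin{array}{c|rr}
&\pi_3&\pi_5\\ \hline
P_5&10&6\\
P_9&84&126
\end{array}
$$
whose leading principal minors are $6$, $180$, $48600$ and $10$, $756$. Those of $N$ are products of these.

\smallskip\noindent
\emph{Type $F_4$.} In the standard coordinates $(s,x_1,x_2,x_3)$ we have $p_1=s^2+x_1^2+x_2^2+x_3^2$, and $W$ permutes the $24$ forms $\pm s\pm x_i$, $\pm x_i\pm x_j$ given by the long roots. These are exactly the non-zero forms obtained from the list for $E_6$ by setting $x_{i+3}=-x_i$. This substitution kills $\pi_3$ and $\pi_5$ and leaves $\pi_2,\pi_4,\pi_6$ algebraically independent. Taking the latter as the $t_j$, and $P_6,P_8,P_{12}$ as the $p_j$, we find that $N$ is the first block above.

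\smallskip\noindent
\emph{Type $E_7$.} Take $(t_2,\dots,t_7)=(\pi_2,\pi_4,\pi_6,\omega,\pi_8,\pi_{10})$ with $\omega=x_1\cdots x_6$. We have
\begin{align*}
\sum_d\frac{Q_d}{d!}&=8\prod_i\cosh\frac{x_i}2+8\prod_i\sinh\frac{x_i}2
\ \equiv\ 8+8\sum_i\log\cosh\frac{x_i}2+\frac{\omega}{8}\\
&\equiv 8+\frac{2\pi_2}{2!}-\frac{\pi_4}{4!}+\frac{2\pi_6+90\,\omega}{6!}-\frac{17}{2}\cdot\frac{\pi_8}{8!}+\frac{62\,\pi_{10}}{10!}.
\end{align*}
With rows corresponding to $d=6,8,10,12,14,18$, this gives
$$
N=\begin{pmatrix}
6&15&3&90&0&0\\
16&70&28&0&-15/2&0\\
30&210&210&0&45&63\\
48&495&924&0&495&66\\
70&1001&3003&0&3003&1001\\
126&3060&18564&0&43758&43758
\end{pmatrix}.
$$
Subtracting from each row a combination of the rows above it does not change the leading principal minors, and it turns $N$ into
$$
\begin{pmatrix}
6&15&3&90&0&0\\
0&30&20&-240&-15/2&0\\
0&0&105&630&315/4&63\\
0&0&0&-1620&405/4&-324\\
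0&0&0&0&6699/8&6699/5\\
0&0&0&0&0&33183/5
\end{pmatrix}.
$$
No diagonal entry is zero, and the proof is complete.
\end{proof}

\begin{remark}
Wirthm\"uller's theorem also covers a congruence subgroup $\Gamma$, and so does this proof. For a weak Jacobi form $\varphi$ on $\Gamma$ one requires $\varphi|_{k,m}\gamma=\varphi$ only for $\gamma\in\Gamma$, and one requires that no $\varphi|_{k,m}\gamma$ with $\gamma\in\SL_2(\ZZ)$ contain negative powers of $q$. By \eqref{eq:mod} we then have $\xi_a(\varphi)\in M_{k+k(a)}(\Gamma)$. By the unitriangularity in Step 3 of Proposition \ref{prop:criterion}, exactly one $M_*(\Gamma)$-linear combination of the $\Phi_a$ has the same coefficients $\xi_b$ as $\varphi$ for all $b\in I_m$. By Step 1 it equals $\varphi$. So the same forms $\phi_0,\dots,\phi_l$ freely generate the algebra of Weyl invariant weak Jacobi forms on $\Gamma$ over $M_*(\Gamma)$.
\end{remark}

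\begin{remark}
The exclusion of $E_8$ is visible already in index $1$. Condition (b) of Proposition \ref{prop:criterion}, applied to the quadratic invariant $p_1$, forces $m_1=1$. Condition (a) then requires at least two orbits in $L^*/L$, which is impossible for a unimodular lattice.
\end{remark}

\end{document}
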